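\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of the Changemaker Theorem for Rational Surgeries in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gibbons' theorems on the deficiency symmetries of a rational surgery on a knot in $S^3$ and on the associated changemaker obstruction. The 4-manifold bounded by the surgery contains several integral traces of the same knot, and a weighted average over these computes every deficiency. Their homology classes then have non-negative entries in Donaldson's diagonal lattice, from which the changemaker matrix can be read off.
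\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

In \cite{GreeneGenus}, Greene found that an integral $L$-space surgery which bounds a sharp 4-manifold gives rise to a \emph{changemaker set}: a list of non-negative integers such that every integer between zero and their total is the sum of a sublist. This underlies his solution of the lens space realisation problem \cite{GreeneLens}, and he used a half-integral version to study unknotting numbers \cite{GreeneBraid}. Gibbons \cite{Gibbons} extended both versions to all rational slopes. Our purpose is to give a simpler proof of his results.

Fix a knot $C \subset S^3$ and coprime integers $p,q>0$. Write $p/q = [a_1,\dots,a_\ell]$ as a Hirzebruch-Jung continued fraction with $a_k \geq 2$ for $k \geq 2$, and put $n = a_1 \geq 1$, so that $p = nq-r$ with $0 \leq r < q$. Then $Y = S^3_{-p/q}(C)$ bounds the 4-manifold $W$ obtained by attaching 2-handles to $D^4$ along a chain $C_1,\dots,C_\ell$, in which $C_1 = C$, each later $C_k$ is a meridian of $C_{k-1}$, and $C_k$ has framing $-a_k$. We orient the chain so that consecutive linking numbers are $+1$.

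The intersection form $Q_W$ does not depend on $C$. Matching characteristic covectors therefore identifies the $\Spinc$-structures on $Y$ with those on $Y_U = S^3_{-p/q}(U)$, where $U$ is the unknot. The \emph{deficiencies} compare the Ozsv\'ath-Szab\'o correction terms \cite{OSAbsolute} of the two manifolds:
$$D^{p/q}(\ft) := d(Y,\ft) - d(Y_U,\ft).$$
The first theorem relates them to the deficiencies $D^n$ of $S^3_{-n}(C)$.

\begin{thm}[Gibbons]
\label{main}
There is a map $\fr : \Spinc(Y) \to \Spinc(S^3_{-n}(C))$ with $D^{p/q} = D^n \circ \fr$. One fibre has $q-r$ elements and lies over a minimum of $D^n$, and every other fibre has $q$ elements. Conjugation lifts through $\fr$ to a self-map of $\Spinc(Y)$ preserving $D^{p/q}$.
\end{thm}

The second is the surgery obstruction. A smooth, compact, negative-definite 4-manifold $X$ bounded by a rational homology sphere is \emph{sharp} if every $\ft \in \Spinc(\partial X)$ has an extension $\fs$ with $c_1(\fs)^2 + b_2(X) = 4d(\partial X,\ft)$. We write $Q_X$ for the intersection form on $H_2(X)$ modulo torsion.

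\begin{thm}[Gibbons, McCoy]
\label{changemaker}
If $-Y$ bounds a sharp 4-manifold $X$, then $Q_X \oplus Q_W = -AA^t$ for an integral square matrix $A$ of the following kind. When $q=1$, the entries of its last row form a changemaker set. When $q>1$, its last $\ell$ rows are
$$\left(\begin{array}{ccccccccccccccc}
\sigma_s&\dots&\sigma_1& 1& &     &  & &     & &      &  & &     & \\
        &     &        &-1&1&\dots& 1& &     & &      &  & &     & \\
        &     &        &  & &     &-1&1&\dots&1&      &  & &     & \\
        &     &        &  & &     &  & &     & &\ddots&  & &     & \\
        &     &        &  & &     &  & &     & &      &-1&1&\dots&1
\end{array}\right),$$
where $\sigma_1,\dots,\sigma_s$ is a changemaker set and, for $k \geq 2$, row $k$ has $a_k$ non-zero entries, its $-1$ lying beneath the last $1$ of row $k-1$.
\end{thm}

Gibbons also assumed that $X$ is simply connected and that sufficiently many deficiencies vanish. McCoy showed that these hypotheses can be dropped (see \cite{McCoyNonInt} and the account in \cite[Chapter 2]{McCoyThesis}), and we shall not use them.

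The proof in \cite{Gibbons} lists covectors representing all the $\Spinc$-structures on $Y$, counts them by first co-ordinate, and adjusts the list until it can be compared with the $-n$-surgery. McCoy's computation of the deficiencies in \cite[Section 2]{McCoySharp} takes the same route. Gibbons then finds the entries and overlaps of the rows of $A$ by testing against a succession of covectors, with cases according to the parity of $n$ and the size of $p/q$.

Our main idea is to replace the handle classes $w_k \in H_2(W)$ by their partial sums $u_k = w_1 + \dots + w_k$, each of which is carried by an integral trace of $C$. Averaging over these traces removes the need to list, count or adjust covectors. The same traces force the $u_k$ to have non-negative entries in the diagonal lattice, and a single family of covectors then determines the last $\ell$ rows of $A$ for every slope.

Two ingredients are kept from the earlier proofs. One is Gibbons' device of summing cobordism inequalities and using the Ni-Wu formula to force equality \cite[Lemma 3.10 and Section 4]{Gibbons}. The other is Greene's passage from vanishing deficiencies to sign vectors, and from these to subset sums \cite[Lemma 2.3 and Section 3]{GreeneGenus}. Both are carried out in full below. Apart from Donaldson's theorem, the results we quote are collected in Section \ref{floer}, and they are also inputs to the original proof.

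\section{Input from Floer homology}
\label{floer}

Correction terms change sign under orientation reversal. If $M$ is a smooth negative-definite cobordism between rational homology spheres $Y_1$ and $Y_2$, then
\begin{equation}
\label{cobord}
c_1(\fs)^2 + b_2(M) \leq 4d(Y_2,\fs\vert_{Y_2}) - 4d(Y_1,\fs\vert_{Y_1})
\end{equation}
for all $\fs \in \Spinc(M)$. With $Y_1$ empty and its term omitted, this is \cite[Theorem 9.6]{OSAbsolute}; the general form follows by drilling out an arc, as $d$ is additive under connected sum. We also use the fact that the linear plumbing $W$ obtained when $C=U$ is sharp \cite[Corollary 1.5]{OSPlumbed}.

Knot Floer homology assigns to the mirror of $C$ a sequence of integers $V_0 \geq V_1 \geq \dots \geq 0$ which is eventually zero \cite[Section 2.2]{NiWu}. Let $\nu \geq 0$ be the least index with $V_\nu = 0$, and set
$$f(i) := 2V_{\min\{\floor{i/q},\,\floor{(p+q-1-i)/q}\}} \qquad (0 \leq i \leq p+q-1).$$

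\begin{prop}[Ni-Wu {\cite[Proposition 1.6 and the remark after its proof]{NiWu}}]
\label{NW}
The $\Spinc$-structures on $Y$ and on $Y_U$ can be labelled by $i = 0,\dots,p-1$ so that $d(Y,i) - d(Y_U,i) = f(i)$.
\end{prop}

We need two consequences. The first does not depend on the labellings, a point made in \cite[Section 2.3]{McCoySharp}:
\begin{equation}
\label{total}
\sum_{\ft \in \Spinc(Y)} D^{p/q}(\ft) = \sum_{i=0}^{p-1} f(i).
\end{equation}
The second is the integral case. Let $T$ be the trace of $-m$-surgery on $C$, where $m>0$, and let $\fs \in \Spinc(T)$ be such that $c_1(\fs)$ takes the value $j$ on a generator of $H_2(T)$, with $\abs{j} \leq m$. The label of $\fs\vert_{\partial T}$ is $(m \pm j)/2$ modulo $m$ \cite{OSInteger}. The corresponding correction term for the unknot is $(1-j^2/m)/4$, by sharpness, so
\begin{equation}
\label{integral}
4d(\partial T,\fs\vert_{\partial T}) = 1 - j^2/m + 8V_{(m-\abs{j})/2}.
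\end{equation}

Note also that $f(i)$ depends only on $i$ modulo $p$. Indeed, if $i<i'$ are congruent and both lie in $[0,p+q-1]$, then $i<q$ and $p+q-1-i'<q$, so $f(i) = 2V_0 = f(i')$.

\section{Preliminaries on the trace}

\subsection{A Basis of Partial Sums}

Let $L = H_2(W)$, and write $v \cdot v'$ for the \emph{negative} of the intersection pairing and $\abs{v}^2 = v \cdot v$. The handle classes satisfy $\abs{w_k}^2 = a_k$ and $w_k \cdot w_{k+1} = -1$, and are otherwise orthogonal. Put
$$u_k := w_1 + \dots + w_k, \qquad m_k := \abs{u_k}^2 = n + \sum_{j=2}^k (a_j-2) \geq n.$$

The first Chern class identifies $\Spinc(W)$ with the set $\Char(L)$ of covectors $K \in \Hom(L,\Z)$ satisfying $K(v) \equiv \abs{v}^2 \pmod 2$ for all $v$. Since the $u_k$ are a basis of $L$, the co-ordinates
$$t_k(K) := \tfrac12\left(m_k - K(u_k)\right) \qquad (1 \leq k \leq \ell)$$
identify $\Char(L)$ with $\Z^\ell$. They satisfy $t_k(K) + t_k(-K) = m_k$.

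We regard $L$ as a subgroup of $\Hom(L,\Z)$ via the pairing. Restriction to the boundary, written $K \mapsto [K]$, identifies $\Char(L)/2L$ with the $p$-element set $\Spinc(Y)$. As in \cite{Gibbons}, $K$ is a \emph{maximiser} if its square $K^2 \leq 0$, taken in the intersection form, is maximal in its class. Because $(K-2v)^2 = K^2 + 4(K(v) - \abs{v}^2)$, this is equivalent to
\begin{equation}
\label{max}
K(v) \leq \abs{v}^2 \quad \text{for all } v \in L.
\end{equation}
Sharpness of the plumbing says that
\begin{equation}
\label{lens}
K^2 + \ell \leq 4d(Y_U,[K]), \quad \text{with equality exactly when $K$ is a maximiser.}
\end{equation}

\begin{lem}
\label{weights}
There are positive integers $\lambda_1,\dots,\lambda_\ell$ with sum $q$ such that $i(K) := \sum_k \lambda_k t_k(K)$ satisfies $i(K) + i(-K) = p+q-1$ and induces a bijection $\Spinc(Y) \to \Z/p\Z$.
\end{lem}
\begin{proof}
The continued fraction gives integers $q_0 = p$ and $q = q_1 > \dots > q_\ell = 1 > q_{\ell+1} = 0$ with $q_{k-1} = a_kq_k - q_{k+1}$. Set $\lambda_k = q_k - q_{k+1}$, so that $\sum \lambda_k = q$ and $\lambda_\ell = 1$, and let
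$$z = \sum_k \lambda_k u_k = \sum_k q_k w_k.$$
The recursion says that $z \cdot w_1 = p$ and $z \cdot w_k = 0$ for $k \geq 2$. Since $u_k \cdot u_\ell = m_k - 1$ for $k<\ell$,
$$p = z \cdot u_\ell = \sum_k \lambda_k m_k - (q-1) = i(K) + i(-K) - (q-1).$$
Moreover $i(K-2v) - i(K) = z \cdot v \in p\Z$ for $v \in L$, so $i$ descends to a map $\Spinc(Y) \to \Z/p\Z$. This map is onto because $\lambda_\ell = 1$, and both sets have $p$ elements.
\end{proof}

The following are the only explicit maximisers we shall need.

\begin{lem}
\label{family}
Let $0 \leq b \leq n-1$ be an integer. If $t_k(K) \in \{b,b+1\}$ for all $k$, then $K$ is a maximiser.
\end{lem}
\begin{proof}
Write $v = \sum x_kw_k = \sum (x_k - x_{k+1})u_k$, where $x_{\ell+1} = 0$. As $K(u_k) = m_k - 1 - 2b \pm 1$,
\begin{align*}
K(v) &= (n-1-2b)x_1 + \sum_{k=2}^\ell (a_k-2)x_k + \sum_{k=1}^\ell \pm(x_k - x_{k+1})\\
&\leq (n-1)x_1^2 + \sum_{k=2}^\ell (a_k-2)x_k^2 + \sum_{k=1}^\ell (x_k - x_{k+1})^2 = \abs{v}^2.
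\end{align*}
The inequality holds term by term, since $\abs{n-1-2b} \leq n-1$ and $\abs{x} \leq x^2$ for integers $x$.
\end{proof}

\subsection{Computing the Deficiencies}

The geometric reason for using the $u_k$ is as follows.

\begin{lem}
\label{traces}
For each $k$, the interior of $W$ contains a copy $T_k$ of the trace of $-m_k$-surgery on $C$, with $H_2(T_k)$ generated by $u_k$.
\end{lem}
\begin{proof}
Insert a collar $S^3 \times [0,1]$ between $D^4$ and the 2-handles, and choose $0 = \tau_1 < \dots < \tau_\ell < 1$. Let $S_j$ be the union of the $j$-th core with $C_j \times [\tau_j,1]$, capped off for $j \geq 2$ by the meridional disc of $C_{j-1}$ bounded by $C_j$ in level $\tau_j$. Then $S_1$ is a disc bounded by $C \subset \partial D^4$, and the other $S_j$ are spheres. Consecutive surfaces meet transversely in one point, and there are no other intersections.

Smoothing the double points of $S_1 \cup \dots \cup S_k$ compatibly with orientations gives an embedded disc bounded by $C$. Let $T_k$ be the union of $D^4$ with a tubular neighbourhood of this disc. It is a trace of $C$ whose second homology is generated by $u_k$, so its framing is $-m_k$.
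\end{proof}

For a maximiser $K$, let $\mu(K)$ be the least of the $2\ell$ integers $t_k(\pm K)$. That is,
$$\mu(K) := \min_k \tfrac12\left(m_k - \abs{K(u_k)}\right).$$
By \eqref{max} we have $\mu(K) \geq 0$, and so $0 \leq i(K) \leq p+q-1$ by Lemma \ref{weights}.

\begin{prop}
\label{formula}
Every maximiser $K$ satisfies $D^{p/q}([K]) = 2V_{\mu(K)} = f(i(K))$. In particular, $D^{p/q}([K]) \geq 0$, with equality if and only if $\mu(K) \geq \nu$.
\end{prop}
\begin{proof}
Choose $k$ attaining the minimum in $\mu(K)$, and put $j = K(u_k)$. The complement of the interior of $T_k$ in $W$ is a negative-definite cobordism from $\partial T_k$ to $Y$ with $b_2 = \ell-1$, on which $K$ has square $K^2 + j^2/m_k$. By \eqref{cobord}, \eqref{integral} and \eqref{lens},
\begin{align*}
4d(Y,[K]) &\geq \left(K^2 + j^2/m_k + \ell - 1\right) + \left(1 - j^2/m_k + 8V_{\mu(K)}\right)\\
&= 4d(Y_U,[K]) + 8V_{\mu(K)}.
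\end{align*}
Next, $i(\pm K)/q$ is a weighted average of the integers $t_k(\pm K)$, so $\mu(K) \leq \floor{i(\pm K)/q}$ for both signs. As $i(-K) = p+q-1-i(K)$, we obtain
\begin{equation}
\label{squeeze}
D^{p/q}([K]) \geq 2V_{\mu(K)} \geq f(i(K)).
\end{equation}

Now choose one maximiser from each class, including the given $K$, and sum \eqref{squeeze} over these. The left side sums to $\sum_{i=0}^{p-1} f(i)$ by \eqref{total}. So does the right side, by Lemma \ref{weights} and the fact that $f(i)$ depends only on $i$ modulo $p$. Hence all the inequalities are equalities.
\end{proof}

\section{Proofs of the two theorems}

\subsection{Proof of Theorem \ref{main}}

Label $\Spinc(Y)$ by $i = 0,\dots,p-1$ using Lemma \ref{weights}, and likewise label $\Spinc(S^3_{-n}(C))$ by $j = 0,\dots,n-1$. Since $p = nq-r$, Proposition \ref{formula} gives
$$D^{p/q}(i) = 2V_{\min\{a,\,n-b\}}, \qquad D^n(j) = 2V_{\min\{j,\,n-j\}},$$
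where $a = \floor{i/q}$ and $b = \floor{(i+r)/q} \in \{a,a+1\}$. Put $h = \floor{n/2}$ and define
$$\fr(i) := \begin{cases} a & \text{if } a<h,\\ b & \text{if } a \geq h.\end{cases}$$
If $b=a$, then $D^{p/q}(i) = D^n(\fr(i))$ at once. If $b = a+1$, then with $j = \fr(i)$ the two minima above both equal $a$ when $a<h$, and both equal $n-b$ when $a \geq h$. Thus $D^{p/q} = D^n \circ \fr$.

The fibre over $h$ consists of the $q-r$ integers with $hq \leq i < (h+1)q-r$, and each other fibre consists of $q$ consecutive integers. Since $h$ maximises $\min\{j,n-j\}$, it minimises $D^n$. Finally, $\fr$ is onto, so we may send each $\ft$ to some element of the fibre over the conjugate of $\fr(\ft)$. This lift preserves $D^{p/q}$, because conjugation, which is $j \mapsto -j$ modulo $n$, preserves $D^n$. \qed

\medskip

As Gibbons notes, the existence of $\fr$ already follows from Proposition \ref{NW}: the computation above works equally well with the labels there. Proposition \ref{formula} makes $\fr$ explicit on covectors.

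\subsection{Proof of Theorem \ref{changemaker}}

The closed smooth 4-manifold $Z = X \cup_Y W$ is negative definite, with $b_2(Z) = N := b_2(X) + \ell$. By Donaldson's theorem \cite{Donaldson}, $H_2(Z)$ modulo torsion, with the negative of its intersection form, is the Euclidean lattice $\Z^N$. Take as the rows of $A$ the images of a basis of $H_2(X)$ modulo torsion, followed by those of $w_1,\dots,w_\ell$. Then $-AA^t = Q_X \oplus Q_W$. We regard $L$ as a sublattice of $\Z^N$, and we are free to permute and negate co-ordinates.

\begin{lem}
\label{cube}
A covector $K \in \Char(L)$ has the form $v \mapsto \alpha \cdot v$ with $\alpha \in \{\pm1\}^N$ if and only if it is a maximiser and $\mu(K) \geq \nu$.
\end{lem}
\begin{proof}
Modulo torsion, the first Chern classes of $\Spinc$-structures on $Z$ are exactly the vectors in $\Z^N$ with all entries odd. If $\fs \in \Spinc(Z)$ has class $\alpha$, restricting to $K$ on $W$, then \eqref{cobord}, \eqref{lens} and Proposition \ref{formula} give
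$$N - \abs{\alpha}^2 = \left(c_1(\fs\vert_X)^2 + b_2(X)\right) + \left(K^2 + \ell\right) \leq -4d(Y,[K]) + 4d(Y_U,[K]) \leq 0.$$
If $\alpha \in \{\pm1\}^N$, equality holds throughout. Hence $K$ is a maximiser and $D^{p/q}([K]) = 0$, so $\mu(K) \geq \nu$.

Conversely, let $K$ be a maximiser with $\mu(K) \geq \nu$, so that $D^{p/q}([K]) = 0$. Glue $K$ to an extension of $[K]$ over $X$ provided by sharpness. For the resulting $\fs$ equality again holds throughout. Thus $\abs{\alpha}^2 = N$, and the odd entries of $\alpha$ are all $\pm1$.
\end{proof}

In particular,
\begin{equation}
\label{bound}
\alpha \cdot u_k \leq m_k - 2\nu \quad \text{for all } \alpha \in \{\pm1\}^N \text{ and all } k.
\end{equation}
As $u_1 \neq 0$, some $\alpha$ has $\alpha \cdot u_1 \geq 1$, and so $n - 1 - 2\nu \geq 0$.

Given an integer $0 \leq b \leq n-1-2\nu$ and $\varepsilon \in \{0,1\}^\ell$, consider the covector $K$ with $t_k(K) = \nu + b + \varepsilon_k$. It is a maximiser by Lemma \ref{family}. Also $t_k(K) \geq \nu$ and $t_k(-K) \geq n - (\nu+b+1) \geq \nu$, so by Lemma \ref{cube} it comes from some $\alpha \in \{\pm1\}^N$.

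Negate co-ordinates so that the covector with $b=0$ and $\varepsilon = 0$ comes from $\one = (1,\dots,1)$. Then $\one \cdot u_k = m_k - 2\nu$, which by \eqref{bound} is the largest value of $\alpha \cdot u_k$. Therefore \emph{every $u_k$ has non-negative entries}. Writing the other sign vectors as $\one - 2\chi$, we find that for each $b$ and $\varepsilon$ as above there is a $\chi \in \{0,1\}^N$ with
\begin{equation}
\label{change}
\chi \cdot u_k = b + \varepsilon_k \qquad (1 \leq k \leq \ell).
\end{equation}

If $q=1$, then $\ell=1$, and \eqref{change} says that the entries of $w_1 = u_1$ make every amount from $0$ to their total $n-2\nu$, as required. Suppose then that $q>1$, so that $\ell \geq 2$.

Apply \eqref{change} with $b=0$ and $\varepsilon$ the $j$-th unit vector. Since the $u_k$ are non-negative, the support of $\chi$ contains a co-ordinate at which $u_j$ is $1$ and every other $u_k$ is $0$. Call the corresponding basis vector $e_j$. The vectors $e_1,\dots,e_\ell$ are distinct, and
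$$w_1 = e_1 + y_1, \qquad w_k = u_k - u_{k-1} = (e_k - e_{k-1}) + y_k \quad (k \geq 2),$$
where each $y_k$ is orthogonal to all the $e_j$. The vector $y_1 = u_1 - e_1$ is non-negative. For $k \geq 2$,
$$\one \cdot y_k = m_k - m_{k-1} = a_k - 2 = \abs{y_k}^2,$$
so $y_k$ has $a_k-2$ entries equal to $1$ and all others zero.

Distinct members of the list $e_1, e_2-e_1, \dots, e_\ell - e_{\ell-1}$ have the same inner products as the corresponding members of $w_1,\dots,w_\ell$. Hence the $y_k$ are pairwise orthogonal and, being non-negative, have disjoint supports. Order the co-ordinates so that they end with
$$e_1,\quad \operatorname{supp} y_2,\quad e_2,\quad \operatorname{supp} y_3,\quad e_3,\quad \dots,\quad \operatorname{supp} y_\ell,\quad e_\ell.$$
The last $\ell$ rows of $A$ now have the stated shape, the $\sigma_i$ being the entries of $y_1$ in the remaining co-ordinates.

Finally, the $\sigma_i$ have total $\one \cdot y_1 = n-1-2\nu$. For any integer $b$ between $0$ and this total, apply \eqref{change} with $\varepsilon = (1,0,\dots,0)$. Then $\chi \cdot w_1 = b+1$ and $\chi \cdot w_2 = -1$. The only negative entry of $w_2$ is at $e_1$, so $\chi \cdot e_1 = 1$, and therefore $\chi \cdot y_1 = b$. Thus the $\sigma_i$ form a changemaker set. \qed

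\subsection{A Remark on Other Formulations}

The vanishing hypothesis in \cite[Theorem 1.2]{Gibbons} asks for one zero of $D^{p/q}$ if $n$ is odd, and for $q-r+1$ zeros if $n$ is even. The inequality $n \geq 2\nu+1$ obtained above shows why this is automatic. It implies that $D^{p/q}$ vanishes on the fibre of $\fr$ over $h$ and, when $n$ is even, on the fibre over $h-1$ as well.

The formulation in \cite{McCoyThesis} identifies $-Q_X$ with the whole orthogonal complement of $w_1,\dots,w_\ell$ in $\Z^N$. This follows from exactness of
$$H_2(X) \longrightarrow H_2(Z) \longrightarrow H_2(Z,X) \cong H_2(W,Y) \cong \Hom(L,\Z).$$

\begin{thebibliography}{99}

\bibitem{Donaldson}
S.~K. Donaldson, \emph{The orientation of Yang-Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{Gibbons}
J.~Gibbons, \emph{Deficiency symmetries of surgeries in $S^3$}, arXiv:1304.0367.

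\bibitem{GreeneLens}
J.~E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

\bibitem{GreeneBraid}
J.~E. Greene, \emph{Donaldson's theorem, Heegaard Floer homology, and knots with unknotting number one}, Adv. Math. \textbf{255} (2014), 672--705.

\bibitem{GreeneGenus}
J.~E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506; arXiv:1009.1130.

\bibitem{McCoyNonInt}
D.~McCoy, \emph{Non-integer surgery and branched double covers of alternating knots}, arXiv:1406.7198.

\bibitem{McCoySharp}
D.~McCoy, \emph{Surgeries, sharp 4-manifolds and the Alexander polynomial}, arXiv:1412.0572.

\bibitem{McCoyThesis}
D.~McCoy, \emph{Alternating surgeries}, Ph.D. thesis, University of Glasgow, 2016; arXiv:1606.05564.

\bibitem{NiWu}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17; arXiv:1009.4720.

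\bibitem{OSAbsolute}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSPlumbed}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem{OSInteger}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\end{thebibliography}

\end{document}
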